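\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\la}{\lambda}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\qq}{{\mathbf q}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\LL}{{\mathsf L}}
\newcommand{\pair}[2]{({#1}\,{#2})}

\begin{document}

\title[Kac-modules and bracket matching]
{Composition factors of Kac-modules for $\gl_{m|n}$ by bracket matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
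A short proof is given of Su's closed formula for the composition factors of
a Kac-module over $\gl_{m|n}$. The conditions in the formula are shown to say
that certain explicit intervals join matching brackets. Brundan's multiplicity
theorem, which Su's argument assumes, is also reproved, by a counting argument.
\end{abstract}
\maketitle

\section{Introduction}

To each dominant integral weight $\la$ of $\gl_{m|n}$, Kac \cite{Kac} attached
a finite-dimensional module $V_\la$, and he found that it is reducible exactly
when $\la$ is atypical. Its composition factors were the subject of conjectures
by Hughes, King and van der Jeugt \cite{HKV} and by van der Jeugt and Zhang
\cite{VZ}. Serganova \cite{Se} gave the first algorithm for them. Brundan
\cite{B} then proved the conjecture of \cite{VZ}, which lists the Kac-modules
containing a given irreducible module.

Su \cite{Su} solved the inverse problem. His main theorem
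(Theorem \ref{main} below) lists the composition factors of a given $V_\la$ by
means of lowering operators and an explicit set $\Theta^\la$ of integer tuples.
His proof starts from Brundan's theorem and compares raising operators with
lowering operators. This requires control of the way in which the operators
permute the atypical entries, and several nested inductions.

The weight and cap diagrams of Brundan and Stroppel \cite{BS} have since become
the usual language of the subject. Su and Zhang \cite{SZ} recast Su's list as a
set of ``left paths'' on a diagram. Musson and Serganova \cite{MS} recorded the
cap form of Brundan's theorem and gave a procedure for finding the factors of
$V_\la$, which Musson \cite{M} developed into a Catalan-type recursion. These
last two papers are the closest to the present one. Our height function is
their tally, up to sign and an additive constant, and the interval $I_r$ in
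\eqref{data} is the cap according to which Musson's recursion splits.

In this paper we prove Su's theorem, with his definition of $\Theta^\la$, by
writing down the result of the lowering operators in advance. In suitable
coordinates, the $s$-th atypical entry $x_s$ either stays fixed or moves to
$x_s+1-2\theta_s$. Su's three conditions then say, in turn, that the intervals
so traversed are balanced, that they do not cross, and that they are caps. No
raising operators, reordering of entries or recursion for $\Theta^\la$ are
needed.

This argument has the same input as Su's, namely Brundan's theorem. We also
give a short proof of that theorem, so that only the classical facts in
Theorem \ref{classical} are quoted. The construction of projective modules by
translation from typical weights is Brundan's \cite{B}; see also \cite{BS,GS}.
Their indecomposability is obtained here by counting: the module constructed
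in atypicality $r$ has $2^r$ Kac factors, whereas every nonzero projective
module in its block has more than $2^{r-1}$. We have not found this count, or
Lemma \ref{caps}, in the literature.

Section \ref{prelim} fixes notation, and Section \ref{factors} states the
theorems of Brundan and Su. Su's theorem is proved in Section \ref{proof} and
Brundan's in Section \ref{proofB}; a reader who accepts the latter can stop
after Section \ref{proof}. Su derives the conjecture of \cite{HKV} from his
theorem by a separate bijection, which we do not revisit.

\section{Preliminaries}\label{prelim}

Let $\fg=\gl_{m|n}=\fg_{-1}\oplus\fg_0\oplus\fg_{+1}$ over $\C$, with the
diagonal Cartan subalgebra and the upper triangular Borel subalgebra. An
integral weight $\la=\sum_i\la'_i\epsilon_i$, $\la_i'\in\Z$, is written in the
shifted coordinates
\begin{gather*}
\la=(\la_1,\dots,\la_m\,\|\,\la_{m+1},\dots,\la_{m+n}),\\
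\la_i=\la'_i+m+1-i\quad(1\le i\le m),\qquad
\la_{m+j}=j-\la'_{m+j}\quad(1\le j\le n),
\end{gather*}
as in the examples of \cite{Su}. It is \emph{regular} if neither half has a
repeated entry, and \emph{dominant} if the first half is strictly decreasing
and the second strictly increasing. Sorting the halves of a regular weight
$\la$ gives a dominant weight $\la^+$.

For dominant $\la$, let $L^{(0)}_\la$ be the irreducible $\fg_0$-module of
highest weight $\la$, on which $\fg_{+1}$ is made to act by zero. The
\emph{Kac-module}
$V_\la=\operatorname{Ind}_{\fg_0\oplus\fg_{+1}}^{\fg}L^{(0)}_\la$ has a unique
irreducible quotient $L_\la$, and $[V_\la:L_\la]=1$. We call $\mu$ a
\emph{primitive weight} of $V_\la$ if $[V_\la:L_\mu]\ne0$.

The \emph{diagram} of a regular weight marks each integer with $\times$, $>$,
$<$ or $\circ$, according as it occurs in both halves, in the first only, in
the second only, or in neither. The number $r$ of crosses is the \emph{degree
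of atypicality}. Replacing each $\times$ by $\circ$ gives the \emph{core}, which
determines $r$ because $m$ and $n$ are fixed.

If $z$ is marked $\times$ or $\circ$, its \emph{position} is $z$ minus the
number of symbols $<$ and $>$ to its left. This is an increasing bijection from
the set of such integers onto $\Z$. Let $X_\la$ be the set of positions of the
crosses of $\la$. For a fixed core, $\la\mapsto X_\la$ is a bijection from the
dominant weights onto the $r$-element subsets of $\Z$. All intervals $[y,z]$
below are intervals of integers.

Let $\cF$ be the category of finite-dimensional $\fg$-modules which are sums of
integral weight spaces, the space of weight $\la$ having parity
$\sum_j\la'_{m+j}$.

\begin{theorem}\label{classical}
\textup{(1)} $V_\la$ is irreducible if and only if $\la$ has no crosses.

\textup{(2)} $\cF=\bigoplus_\chi\cF_\chi$, where $\cF_\chi$ consists of the
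modules all of whose composition factors have highest weights with core $\chi$.

\textup{(3)} Each $L_\mu$ has a projective cover $P_\mu$ in $\cF$, and its
character is the finite sum $\ch P_\mu=\sum_\la[V_\la:L_\mu]\ch V_\la$.
\end{theorem}

Part (1) is due to Kac \cite{Kac}. Part (2) is the decomposition by central
characters \cite[\S2.2]{CW}, and part (3) is Zou's BGG reciprocity
\cite[\S2]{Zou}. Being indecomposable, $V_\mu$ and $P_\mu$ lie in the same
summand $\cF_\chi$ as $L_\mu$.

\section{Composition factors of Kac-modules}\label{factors}

\subsection{Brackets and caps}
The \emph{excess} of a finite word in brackets is the number of opening
brackets minus the number of closing ones. A \emph{Dyck word} is a word of
excess zero whose initial segments all have nonnegative excess. Inserting or
deleting a Dyck word, as a block of consecutive letters, does not affect
whether a word is a Dyck word.

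Given a finite set $Y\subset\Z$, put an opening bracket at each point of $Y$
and a closing bracket at every other integer. Each $y\in Y$ is matched with the
unique $\hat y>y$ outside $Y$ such that the letters strictly between $y$ and
$\hat y$ form a Dyck word. The intervals $[y,\hat y]$ are the \emph{caps} of
$Y$. Two distinct caps are disjoint unless one lies in the interior of the
other. Every point of a cap is an end of exactly one cap contained in it.

The following is Brundan's theorem \cite{B}, in the form given in
\cite[\S3]{MS}.

\begin{theorem}\label{brundan}
Let $\la,\mu$ be dominant. Then $[V_\la:L_\mu]=1$ if $\la$ and $\mu$ have the
same core and $X_\la$ consists of one end of each cap of $X_\mu$. Otherwise
$[V_\la:L_\mu]=0$.
\end{theorem}

\subsection{The $\nn\qq\cc$-relationship and lowering operators}
Fix a dominant weight $\la$ with $r$ crosses. Let $m_s\le m<n_s$, for
$1\le s\le r$, be the indices with $\la_{m_s}=\la_{n_s}$, numbered so that
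$\la_{m_1}<\dots<\la_{m_r}$. For $s\le t$, let $\ell_{s,t}$ count the integers
in $[\la_{m_s},\la_{m_t}]$ which are not entries of $\la$. Following
\cite{HKV,Su}, put $c_{s,t}=\nn$, $\qq$ or $\cc$ according as $\ell_{s,t}$ is
greater than, equal to or less than $t-s$.

The \emph{lowering operator} $\LL_s$ decreases the two equal entries with
indices $m_s,n_s$ by the least positive integer that leaves the weight regular.
Thus it moves the corresponding cross to the nearest $\circ$ on its left. For a
tuple $\theta=(\theta_1,\dots,\theta_r)$ of nonnegative integers, set
\[
L'_\theta(\la)=
\bigl(\LL_r^{\theta_r}\cdots\LL_2^{\theta_2}\LL_1^{\theta_1}(\la)\bigr)^+ .
\]

\subsection{Su's theorem}
The next definition and theorem are those of \cite[\S3.3]{Su}.

\begin{definition}\label{Theta}
The set $\Theta^\la$ consists of the integer tuples $\theta$ with
$0\le\theta_s\le s$ for all $s$ such that the following hold whenever
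$\theta_s\ne0$.
\begin{enumerate}
\item[(a)] $c_{s+1-\theta_s,s}\ne\nn$, and $c_{s-\theta_s,s}\ne\cc$ if
$\theta_s<s$.
\item[(b)] If $s+1-\theta_s\le p<s$, then $\theta_p\le\theta_s-s+p$, with
equality only if $c_{p,s}=\cc$.
\item[(c)] If $s+1-\theta_s\le p<s$ and $c_{p,s}\ne\nn$, then $\theta_p\ne0$,
or some $t\in[p+1,s]$ satisfies $c_{p,t}=\qq$ and $\theta_t\ge t+1-p$.
\end{enumerate}
\end{definition}

Su makes one exception to (c): if $p=s+1-\theta_s<s$ and $c_{p,s}=\qq$, he
requires $\theta_p=0$. This does not change the set, since in that case (b)
already forces $\theta_p=0$, and (c) holds with $t=s$.

\begin{theorem}\label{main}
For every dominant integral weight $\la$, the map
$\theta\mapsto L'_\theta(\la)$ is a bijection from $\Theta^\la$ onto the set of
primitive weights of $V_\la$. Each composition factor has multiplicity one.
\end{theorem}

\begin{example}
For $\la=(15,11,10,7,6,4,3\,\|\,3,5,7,8,10,15)$, the running example of
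\cite{Su}, we have $X_\la=\{3,4,6,10\}$. The tuple
$\theta=(1,0,3,0)\in\Theta^\la$ produces the moves $3\to2$ and $6\to5\to3\to1$
on positions. The resulting set $\{1,2,4,10\}$ has the caps $[1,6]$, $[2,3]$,
$[4,5]$, $[10,11]$, and $X_\la$ consists of one end of each. The two caps that
were traversed have $2\theta_1=2$ and $2\theta_3=6$ points.
\end{example}

\section{Proof of the main theorem}\label{proof}

Write $X=X_\la=\{x_1<\dots<x_r\}$ and define the \emph{height}
\[
h(z)=z-2\,\#\{x\in X\mid x\le z\},\qquad h_s=h(x_s)=x_s-2s .
\]
Thus $h(z)-h(z-1)$ is $-1$ for $z\in X$ and $+1$ otherwise. We set
$x_0=h_0=-\infty$. Since $\ell_{s,t}=x_t-x_s-(t-s)$, we have
$c_{s,t}=\nn$, $\qq$ or $\cc$ according as $h_s<h_t$, $h_s=h_t$ or $h_s>h_t$.

Let $\theta$ be any integer tuple with $0\le\theta_s\le s$, and put
$a_s=s+1-\theta_s$. Call $s$ \emph{active} if $\theta_s\ne0$, that is, if
$a_s\le s$. The conditions of Definition \ref{Theta} on an active $s$ become:
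\begin{enumerate}
\item[(A)] $h_{a_s-1}\le h_s\le h_{a_s}$.
\item[(B)] If $a_s\le p<s$, then $a_s\le a_p$, with equality only if $h_s<h_p$.
\item[(C)] If $a_s\le p<s$ and $h_s\le h_p$, then some $t\le s$ satisfies
$a_t\le p\le t$ and $h_t=h_p$.
\end{enumerate}
The case $t=p$ of (C) is the alternative $\theta_p\ne0$ of (c). For active $s$
put
\begin{equation}\label{data}
y_s=x_s+1-2\theta_s=h_s+2a_s-1,\qquad I_s=[y_s,x_s].
\end{equation}
For inactive $s$ put $y_s=x_s$ and $I_s=\emptyset$. Let $Y=\{y_1,\dots,y_r\}$.
Call an interval \emph{balanced} if exactly half of its points lie in $X$.

\begin{lemma}\label{nest}
\textup{(1)} An active $s$ satisfies \textup{(A)} if and only if $y_s\notin X$
and $I_s$ is balanced. In that case $I_s\cap X=\{x_{a_s},\dots,x_s\}$ and
$h(y_s)=h_s+1$.

\textup{(2)} Suppose that all active indices satisfy \textup{(A)}. Then they
all satisfy \textup{(B)} if and only if, for all active $p<s$, the interval
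$I_p$ is disjoint from $I_s$ or lies in its interior.
\end{lemma}

\begin{proof}
By \eqref{data} and $x_p=h_p+2p$, condition (A) is equivalent to
\begin{equation}\label{gap}
x_{a_s-1}<y_s<x_{a_s}.
\end{equation}
As $I_s$ has $2\theta_s=2(s+1-a_s)$ points, (1) follows.

Let $p<s$ be active. If $p<a_s$, then $x_p<y_s$ and the intervals are disjoint.
If $p\ge a_s$, then $x_p$ is an interior point of $I_s$, so the condition in
(2) is $y_s<y_p$. By \eqref{gap} and \eqref{data}, this means that $a_s<a_p$,
or that $a_s=a_p$ and $h_s<h_p$. This is (B). For inactive $p\ge a_s$,
condition (B) is automatic, because $a_p=p+1$.
\end{proof}

Call $\theta$ \emph{nested} if all active indices satisfy (A) and (B).

\begin{lemma}\label{lower}
If $\theta$ is nested, then $\mu=L'_\theta(\la)$ has the same core as $\la$,
and $X_\mu=Y$.
\end{lemma}

\begin{proof}
Lowering operators preserve the core. Suppose that the first $s-1$ crosses have
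been moved to $y_1,\dots,y_{s-1}$, and that $s$ is active. By Lemma \ref{nest},
$y_p<y_s$ for $p<a_s$, and $y_s<y_p<x_s$ for $a_s\le p<s$. Hence exactly
$\theta_s-1$ of the $2\theta_s-1$ positions in $[y_s,x_s-1]$ are now occupied,
and $y_s$ is vacant. So $y_s$ is the $\theta_s$-th vacant position to the left
of $x_s$, and $\LL_s^{\theta_s}$ moves the $s$-th cross there.
\end{proof}

\begin{lemma}\label{caps}
Let $\theta$ be nested. Then \textup{(C)} holds for all active $s$ if and only
if $I_s$ is a cap of $Y$ for all active $s$.
\end{lemma}

\begin{proof}
For active $s$, the \emph{children} of $I_s$ are the maximal nonempty intervals
$I_k$ properly contained in it. They are pairwise disjoint. Let $R_s$ be what
remains of the interior of $I_s$ when they are removed, read as a word in the
brackets of $Y$. We have $y_s\in Y$ and $x_s\notin Y$. Inserting or deleting
children therefore shows, by induction on $s$, that all the $I_s$ with $s$
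active are caps if and only if all the $R_s$ are Dyck words.

The sets $X$ and $Y$ differ only at the ends of the intervals $I_k$, so they
agree on $R_s$. As $I_s$ and its children are balanced, $R_s$ has excess zero.
Likewise, if $x_p$ lies in $R_s$ or is the right end of a child of $I_s$, then
\begin{equation}\label{excess}
\text{the excess of }R_s\cap[y_s,x_p]\text{ is }\ h(y_s)-h(x_p)=h_s+1-h_p .
\end{equation}

Assume (C), and let $x_p\in R_s$. If $h_p>h_s$, then (C) gives $t<s$ with
$x_p\in I_t$, contrary to $x_p\in R_s$. So $h_p\le h_s$, and by \eqref{excess}
every initial segment of $R_s$ that ends in an opening bracket has positive
excess. If some initial segment had negative excess, there would be a later
opening bracket, and the excess up to and including the first such bracket
would be at most zero. Hence $R_s$ is a Dyck word.

Conversely, assume that all the $R_s$ are Dyck words. Let $a_s\le p<s$ and
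$h_s\le h_p$. Take the least $t$ with $x_p\in I_t$ and $h_t\le h_p$; then
$t\le s$. To obtain (C), it suffices to show that $h_p\le h_t$. This is clear
if $p=t$. If $x_p\in R_t$, then $x_p$ is an opening bracket of a Dyck word, and
\eqref{excess} gives $h_t+1-h_p\ge1$. Otherwise $x_p$ lies in a child $I_k$ of
$I_t$. Then $h_p<h_k$ by the minimality of $t$, and $h_k\le h_t+1$ by
\eqref{excess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta\in\Theta^\la$ and $\mu=L'_\theta(\la)$. By Lemmas \ref{lower} and
\ref{caps}, $X_\mu=Y$, and $x_s$ equals $\hat y_s$ or $y_s$ according as $s$ is
active or not. So $[V_\la:L_\mu]=1$ by Theorem \ref{brundan}. Moreover $\mu$
determines $\theta$, because
\begin{equation}\label{inverse}
\theta_s=\begin{cases}
\frac12\,\#J&\text{if $x_s$ is the right end of a cap $J$ of $X_\mu$},\\
0&\text{if $x_s$ is the left end of a cap of $X_\mu$}.
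\end{cases}
\end{equation}

Conversely, let $\mu$ be a primitive weight. By Theorem \ref{brundan}, it has
the same core as $\la$, and $X$ consists of one end of each cap of $X_\mu$.
Define $\theta$ by \eqref{inverse}. Every cap of $X_\mu$ is partitioned into
the pairs of ends of the caps it contains, so it is balanced; in particular
$\theta_s\le s$. By construction $Y=X_\mu$, and for active $s$ the interval
$I_s$ is a cap of $Y$ with $y_s\notin X$. Now Lemma \ref{nest} gives (A) and
(B), Lemma \ref{caps} gives (C), and Lemma \ref{lower} gives
$\mu=L'_\theta(\la)$.
\end{proof}

\section{Proof of Brundan's theorem}\label{proofB}

Take commuting variables $u_i$, $i\in\Z$, and write $u^W=\prod_{i\in W}u_i$ for
finite $W\subset\Z$. A projective module $P\in\cF_\chi$ is a direct sum of
modules $P_\mu$. So $\ch P=\sum_\la b_\la\ch V_\la$, a finite sum over weights
with core $\chi$, with integers $b_\la\ge0$. The $b_\la$ are unique, since Kac
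characters are linearly independent. Put
\[
f_P=\sum_\la b_\la u^{X_\la},\qquad
\cP_\chi=\{f_P\mid P\in\cF_\chi\text{ projective}\}.
\]
By Theorem \ref{classical}(3), Theorem \ref{brundan} is the identity
\begin{equation}\label{goal}
f_{P_\mu}=g_{X_\mu},\qquad\text{where }\ g_Y=\prod_{y\in Y}(u_y+u_{\hat y}).
\end{equation}

Let $\sigma_i$ be the substitution which fixes $u_j$ for $j<i$ and sends $u_j$
to $u_{j+2}$ for $j\ge i$. Define a linear map $\kappa_i$ on square-free
monomials as follows. It kills those containing both or neither of
$u_i,u_{i+1}$, and it sends $u_i\sigma_i(u^W)$ and $u_{i+1}\sigma_i(u^W)$ to
$u^W$. The next lemma records the usual action of translation functors.

\begin{lemma}\label{translate}
Let $\chi$ be a core of atypicality $r\ge1$, and let $i\in\Z$. There is a core
$\chi'$ of atypicality $r-1$ such that
\[
\kappa_i(\cP_\chi)\subset\cP_{\chi'},\qquad
(u_i+u_{i+1})\,\sigma_i(\cP_{\chi'})\subset\cP_\chi .
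\]
\end{lemma}

\begin{proof}
For $a\in\Z$, let $F_a(\ch V_\la)$ be the sum of $\ch V_\nu$ over the dominant
$\nu$ obtained from $\la$ by changing an entry $a$ of the first half to $a+1$,
or an entry $a+1$ of the second half to $a$. Define $E_a$ by the reverse
changes, and extend both linearly. Since
$\ch V_\la=\ch\Lambda(\fg_{-1})\ch L^{(0)}_\la$, Pieri's rule shows that
tensoring with $\C^{m|n}$ acts on Kac characters as $\sum_aF_a$, and tensoring
with its dual acts as $\sum_aE_a$. Starting from a given core, different terms
of either sum lead to different cores. Tensoring preserves projectivity. So by
Theorem \ref{classical}(2), each $F_a$ and $E_a$ sends characters of projective
modules to characters of projective modules.

On the symbols at $a$ and $a+1$, the operator $F_a$ acts by
\[
\pair{>}{\circ}\mapsto\pair{\circ}{>},\quad
\pair{>}{\times}\mapsto\pair{\times}{>},\quad
\pair{\circ}{<}\mapsto\pair{<}{\circ},\quad
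\pair{\times}{<}\mapsto\pair{<}{\times},
\]
and $E_a$ reverses these four moves. None of them changes $X_\la$. Hence
$\cP_\chi$ is unchanged when a symbol $<$ or $>$ of $\chi$ is interchanged with
an adjacent $\circ$. We may therefore assume that the positions $i,i+1$ belong
to adjacent integers $a,a+1$. Let $\chi'$ be obtained from $\chi$ by writing
$\pair{<}{>}$ there; this lowers all later positions by two. Now $F_a$ sends
$\pair{\times}{\circ}$ and $\pair{\circ}{\times}$ to $\pair{<}{>}$, and kills
$\pair{\times}{\times}$ and $\pair{\circ}{\circ}$. In the other direction,
$E_a$ sends $\pair{<}{>}$ to $\pair{\times}{\circ}+\pair{\circ}{\times}$. These
are the two maps in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{brundan}]
We prove \eqref{goal} for all cores, by induction on the atypicality $r$. If
$r=0$, the core determines the weight, and both sides equal $1$.

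Let $r\ge1$, let $\mu$ have core $\chi$, and put $Y=X_\mu$ and $i=\max Y$. Then
$[i,i+1]$ is a cap of $Y$, and deleting these two brackets leaves the brackets
of $Y\setminus\{i\}$. Thus
\[
g_Y=(u_i+u_{i+1})\,\sigma_i(g_{Y\setminus\{i\}}).
\]
By induction and Lemma \ref{translate}, $g_Y=f_Q$ for some projective
$Q\in\cF_\chi$.

We check that $P_\mu$ is a summand of $Q$. As $u^Y$ occurs in $g_Y$, some
summand $P_\nu$ of $Q$ has $[V_\mu:L_\nu]\ne0$. Then $\nu$ is a weight of
$V_\mu$, so $\nu_1+\dots+\nu_m\le\mu_1+\dots+\mu_m$. But $u^{X_\nu}$ also
occurs in $g_Y$, so $\nu$ is obtained from $\mu$ by moving crosses to the
right. Hence $\nu=\mu$.

Suppose that $r=1$, and label the weights with core $\chi$ by the position of
their cross. We have shown that $f_{P_j}$ is $u_j$ or $u_j+u_{j+1}$ for every
$j$. If $f_{P_i}=u_i$, then $V_{i+1}$ is irreducible by
Theorem \ref{classical}(3), contrary to Theorem \ref{classical}(1). So
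\eqref{goal} holds.

Suppose that $r\ge2$. We claim that every nonzero $f\in\cP_\chi$ has more than
$2^{r-1}$ terms, counted with multiplicity. Let $j$ and $k$ be the least and
greatest indices of the variables in $f$; then $j<k$. Up to renumbering the
variables, $\kappa_{j-1}f$ is $\partial f/\partial u_j$ and $\kappa_kf$ is
$\partial f/\partial u_k$. By Lemma \ref{translate} and induction, each of them
is a nonempty sum of polynomials $g_W$ with $\#W=r-1$. Such a $g_W$ has
$2^{r-1}$ terms and is not divisible by any variable. The first derivative
therefore shows that at least $2^{r-1}$ terms of $f$ contain $u_j$. The second
shows that some term of $f$ does not contain $u_j$. This proves the claim.

Since $f_Q=g_Y$ has exactly $2^r$ terms, $Q$ is not a direct sum of two nonzero
modules. Thus $Q=P_\mu$, and \eqref{goal} follows.
\end{proof}

\end{document}
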